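\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\od}{{\odot}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\sc #1}\end{center}}
\newcommand{\hd}[1]{\par\medskip{\sc #1}}
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\begin{document}

\begin{center}
{\bf TENSOR HIERARCHIES FOR ALL NOTIONS OF INDEPENDENCE\\
IN QUANTUM PROBABILITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\od$ be any rule which assigns to states $\phi_l$ on *-algebras $\A_l$,
$l\in I$, a state on $*_{l\in I}\A_l$ and which is compatible with
*-homomorphisms. Associativity, symmetry and continuity are not assumed, and
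each algebra may carry several states and several faces. For every $m$ we
construct a *-homomorphism of the free product into
$M_{d(m)}(\C)\otimes\bigotimes_{l}\widetilde{\A}_l^{\otimes m}$ under which a
tensor product of states agrees with $\od$ on all words of length at most $2m$.
Thus a hierarchy like the one found by Lenczewski for the conditionally free
product exists for every notion of independence. We also show that the rules
$\od$ are precisely the pointwise limits of the models
$a\mapsto\sum_k p_{l,k}\otimes i_{l,k}(a)$, in which matrix projections choose
among tensor independent copies of $a$. This gives an invariance principle
whose constants are the same for all notions of independence, and a central
limit theorem for their iterates. Finally, we prove that trace preserving rules
lie between the tensor and the free product in the order given by logarithmic
potentials, and that among them the free, tensor and graph products are
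identified by mixed moments of order four.
\end{abstract}

\sect{1. Introduction}

Our goal is to prove that every universal notion of noncommutative
independence, known or not, comes from tensor independence, and to use this
fact to obtain theorems about all such notions at once.

The first result of this kind is due to Lenczewski [Len1]. He enlarged each
algebra $\A_l$ by a separator $t$, took $m$ tensor copies of the enlarged
algebras $\widetilde\A_l$, and obtained a model which agrees with the
conditionally free product [B-L-S] on words of length at most $2m$. He called
the sequence of these models the hierarchy of freeness. He proposed it as a
first step towards one theory for all types of independence, including a common
treatment of limit theorems and invariance principles. Exact tensor reductions
were later found for Boolean and monotone independence [Fra] and, using a
completed tensor product, for freeness [Len2]. Each of these constructions
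relies on the combinatorics of the product at hand.

For associative products of single states this is enough, since there are only
five of them [Spe, BG-S, Mur1, Mur2]. However, most notions now in use lie
outside that classification. Some involve several states [B-L-S, Has] or
several faces [Voi, G-H-U]. Others are not associative, like the $m$-free
products of [Len1] themselves, graph products [Mlo, S-W], tree products [J-L]
and bigraph products [G-J]. The last two papers unify large explicit families,
and [G-H-U] classifies the lifts of representations to the tensor and free
products of Hilbert spaces. None of these results describes an arbitrary rule
for computing mixed moments.

We keep only the two properties shared by all the examples. The product of
states is a state, and it is compatible with *-homomorphisms. It turns out that
these properties alone force the existence of a tensor hierarchy, with the same
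bound $2m$ as in [Len1]. The one new ingredient is a matrix algebra of
coefficients, which does not depend on the algebras or on the states.

The main idea is to let the product build its own model. Applied to matrix
algebras, it produces operators which record all its coefficients. We couple
these operators to the tensor sites by means of a stack of unused sites.
Applied to uniform distributions on finite sets, it produces projections which
choose among independent copies. The second construction is a noncommutative
relative of Kingman's paintbox [Kin]. The use of Fock-type spaces to represent
weights on partitions has predecessors in [G-M, J-L].

In Section 2 we define universal products, tensor models and sampling models.
In Section 3 we show that every universal product factorizes along partitions.

The main results are in Section 4. Every universal product has a tensor
hierarchy (Theorem 4.0), and the universal products are exactly the pointwise
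limits of finite dimensional sampling models (Theorem 4.1 and Corollary 4.2).

In a sampling model a sum of independent variables becomes a random matrix
$\sum_s x_sp_s$ with classically independent coefficients. In Section 5 we
deduce an invariance principle for all universal products (Theorem 5.0).

In Section 6 we study products which preserve traces. Such a product is free as
soon as $\od(aba'b')=0$ for centered elements of any two different algebras.
More generally, we characterize graph products by moments of order four
(Theorem 6.1). Here no form of associativity is needed. We also show that the
tensor and free products are the two extremes of this class (Theorem 6.3).

\sect{2. Preliminaries}

Algebras and *-homomorphisms need not be unital, and free products are taken
without identification of units. We write $\A^+$ for $\A$ with a unit adjoined,
and $[m]=\{1,\dots,m\}$. A {\it state} on a *-algebra $\A$ is a functional whose
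unital extension to $\A^+$ is positive. By the GNS construction, the states are
the functionals $\phi(a)=\langle\Omega,\rho(a)\Omega\rangle$, where $\Omega$ is
a unit vector in a pre-Hilbert space $D$ and $\rho$ is a *-homomorphism into
the algebra $L(D)$ of adjointable operators on $D$.

We fix finite sets $I$, $C$, $F$ and surjections $l:C\to I$, $l:F\to I$.
Elements of $C$ are called {\it colours} and elements of $F$ {\it faces}. A
{\it family} consists of *-algebras $\A_l$, $l\in I$, and states $\phi_c$ on
$\A_{l(c)}$, $c\in C$. We put
$$\A=*_{f\in F}\,\A_{l(f)}.$$
A {\it word} of length $n$ with faces $f_1,\dots,f_n$ is a product
$a_1\cdots a_n$, where $a_r$ comes from the free factor with index $f_r$. The
basic case, with one state and one face for each algebra, is $C=F=I$.

\hd{Definition 2.0.} {\it A universal product is a rule which assigns to every
family a state $\od=\od_\phi$ on $\A$, in such a way that
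\begin{equation}
\od_{\phi\circ h}=\od_\phi\circ\big(*_{f\in F}\,h_{l(f)}\big)\tag{2.1}
\end{equation}
for all *-homomorphisms $h_l:\B_l\to\A_l$. Here
$(\phi\circ h)_c=\phi_c\circ h_{l(c)}$.}

\hd{Remark.} All the products of states mentioned in the Introduction are of
this form. A product defined for unital algebras is applied to the algebras
$\A_l^+$. If a product returns several states, we treat them one at a time. A
multi-faced product in the sense of [M-S, G-H-U] is applied to the algebras
$*_{f:\,l(f)=l}\,\A_l$, with states pulled back from $\A_l$. In each case the
original product is recovered from its compatibility with *-homomorphisms.

\medskip
Following [Len1], let $\widetilde\A_l$ be the unital *-algebra freely generated
by $\A_l$ and a projection $t$, the {\it separator}. Put $t^\perp=1-t$. The
{\it Boolean extension} $\widetilde\phi_c$ of $\phi_c$ is the vector state on
$\widetilde\A_{l(c)}$ obtained by letting $t$ act in the GNS space
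$(D_c,\Omega_c)$ as the projection onto $\C\Omega_c$. Thus
$\widetilde\phi_c(a_1ta_2\cdots ta_n)=\phi_c(a_1)\cdots\phi_c(a_n)$.

For $m\in{\bf N}$, the pairs $s=(c,k)\in C\times[m]$ are called {\it sites}. Let
$$
\widetilde\A^{(m)}=\bigotimes_{c\in C}\widetilde\A_{l(c)}^{\otimes m},\qquad
\widetilde\Phi^{(m)}=\bigotimes_{c\in C}\widetilde\phi_c^{\,\otimes m}.
$$
We denote by $i_s$ the embedding at site $s$ and put $t_s=i_s(t)$. The $t_s$
generate a finite dimensional commutative unital algebra $\mathcal T^{(m)}$,
which does not depend on the family. For a face $f$, let $S_f$ be the set of
sites $(c,k)$ with $l(c)=l(f)$.

\hd{Definition 2.1.} {\it A tensor model of order $m$ consists of a Hilbert
space $\K$, a unit vector $\xi\in\K$ and elements
$V_{f,s}\in B(\K)\otimes\mathcal T^{(m)}$, $f\in F$, $s\in S_f$, such that
$$V_{f,s}^*V_{f,s'}=\delta_{s,s'}P_{f,s},$$
where $P_{f,s}$ is a projection which does not involve $t_s$. For a given
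family we put
$$
j_f(a)=\sum_{s\in S_f}V_{f,s}\,i_s(a)\,V_{f,s}^*\in
B(\K)\otimes\widetilde\A^{(m)},\qquad a\in\A_{l(f)}.
$$
The model is finite dimensional if $\K$ is. It is a sampling model if all the
$V_{f,s}$ are projections $p_{f,s}\in B(\K)$. In that case no separators occur
and $j_f(a)=\sum_s p_{f,s}\otimes i_s(a)$.}

\hd{Proposition 2.2.} {\it The maps $j_f$ are *-homomorphisms, so they define a
*-homomorphism $j$ on $\A$. If $\omega_\xi$ is the vector state of $\xi$, then
$(\omega_\xi\otimes\widetilde\Phi^{(m)})\circ j$ is a universal product.}

\pf The projection $P_{f,s}$ commutes with $i_s(a)$, and
$V_{f,s}P_{f,s}=V_{f,s}$. Hence $j_f(a)j_f(b)=j_f(ab)$. A tensor product of
vector states is a state. Finally, each $h_l$ extends to
$\widetilde\B_l\to\widetilde\A_l$ by $t\mapsto t$, and this extension
intertwines the Boolean extensions. This gives (2.1).\eop

\hd{Example 1.} Let $\K=\C$, $m=1$ and $C=F=I=\{1,2\}$. The maps
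$a\mapsto a\otimes t$, $b\mapsto t\otimes b$ give the Boolean product. The
$m$-free products of [Len1] are tensor models with $\K=\C$, in which the
$V_{f,s}$ are projections built from the separators of the other algebras.

\hd{Example 2.} Let $U$ be a unitary $m\times m$ matrix. Take
$p_{1,k}=e_{kk}$ and $p_{2,k}=Ue_{kk}U^*$, acting in the GNS space of the
normalized trace. For real random variables this sampling model describes the
random matrices $X$ and $UYU^*$, where $X$ and $Y$ are independent and diagonal
with i.i.d.\ entries.

\medskip
Given faces $f_1,\dots,f_n$, a {\it coloured partition} is a partition $\pi$ of
$[n]$ in which each block $V$ has a colour $c$ with $l(c)=l(f_r)$ for all
$r\in V$. For a block $V=\{r_1<\dots<r_v\}$ of colour $c$ we put
$$
\phi_V=\phi_c(a_{r_1}a_{r_2}\cdots a_{r_v}),\qquad
\beta_V=\widetilde\phi_c(a_{r_1}t^\perp a_{r_2}\cdots t^\perp a_{r_v}).
$$
The products of these numbers over all blocks are denoted by
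$\phi_\pi(a_1,\dots,a_n)$ and $\beta_\pi(a_1,\dots,a_n)$. The $\beta_V$ are the
Boolean cumulants.

\sect{3. Factorization Lemmas}

Throughout this section $\od$ is a universal product. For products defined on
all linear functionals, mixed moments are known to be polynomials in the
marginal moments [BG-S, M-S]. For positive associative products, the vanishing
of wrongly ordered terms is treated in [Mur2, M-S]. Our product is defined only
on states, and we first have to show that a mixed moment depends on finitely
many data.

\hd{Lemma 3.0.} {\it Let $\A_l=\bigoplus_{c:\,l(c)=l}L(D_c)$, let $\phi_c$ be
the vector state of $\Omega_c$ on the summand $L(D_c)$, and let $a_1\cdots a_n$
be a word with $a_r\in L(D_{c_r})$. There are finite rank projections $e_c$
fixing $\Omega_c$ such that neither $\od(a_1\cdots a_n)$ nor any
$\beta_\pi(a_1,\dots,a_n)$ changes when each $a_r$ is replaced by
$e_{c_r}a_re_{c_r}$.}

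\pf We begin with a vanishing principle.

\smallskip\noindent{\sc Claim.} Let $E_c\in L(D_c)$ be projections fixing
$\Omega_c$. Suppose that each $b_r\in L(D_{c_r})$ commutes with $E_{c_r}$, and
that $b_rE_{c_r}=0$ for some $r$. Then $\od(b_1\cdots b_n)=0$.

\smallskip
By (2.1) we may replace each $L(D_c)$ by the commutant of $E_c$. There
$b\mapsto bE_c$ is a *-homomorphism which preserves $\phi_c$. By (2.1) again,
the moment is unchanged when every $b_r$ is replaced by $b_rE_{c_r}$. This
proves the claim.

For $0\le k\le n$, let $E^k_c$ project onto the span of the vectors
$w\Omega_c$, where $w$ is a product of at most $k$ of the operators $a_r,a_r^*$
with $c_r=c$. Omitting the colour, put
$$G^0=E^0,\qquad G^k=E^k-E^{k-1}\ \ (1\le k\le n),\qquad G^{n+1}=1-E^n.$$
Both $a_r$ and $a_r^*$ map the range of $E^k$ into that of $E^{k+1}$ for $k<n$.
Hence $G^ia_rG^{i'}=0$ if $|i-i'|\ge2$. Expand the moment into terms
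$\od(b_1\cdots b_n)$ with $b_r=G^{i_r}a_rG^{i'_r}$ and $|i_r-i_r'|\le1$.

Consider a term in which the index $n+1$ occurs. There are $n+1$ pairs
$\{k,k+1\}$ with $0\le k\le n$, so one of them differs from all the sets
$\{i_r,i_r'\}$. For this $k$ all the $b_r$ commute with $E^k$. A factor
containing the index $n+1$ has both indices greater than $k$, so it is
annihilated by $E^k$. The term vanishes by the claim.

The remaining terms add up to the moment of the operators $E^na_rE^n$. Take
$e_c=E^n_c$. The numbers $\beta_\pi$ do not change, since their computation
takes place in the ranges of the $e_c$.\eop

\hd{Lemma 3.1.} {\it There are numbers $\alpha(\pi)$ and $\lambda(\pi)$,
depending only on $\od$, on the faces $f_1,\dots,f_n$ and on the coloured
partition $\pi$, such that for every family and every word with these faces}
\begin{equation}
\od(a_1\cdots a_n)=\sum_\pi\alpha(\pi)\beta_\pi(a_1,\dots,a_n)
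=\sum_\pi\lambda(\pi)\phi_\pi(a_1,\dots,a_n).\tag{3.1}
\end{equation}

\pf The second formula follows from the first on writing $t^\perp=1-t$.

Apply (2.1) to the direct sums of the GNS representations. By linearity we are
then in the situation of Lemma 3.0. By that lemma and (2.1), it suffices to
treat the following family. Let $M_\infty$ be the span of the matrix units
$e_{ij}$, $i,j\ge0$. Let $\A_l=\bigoplus_{c:\,l(c)=l}M_\infty$, and let $\phi_c$
be the $(0,0)$ entry in the summand $c$. We may assume that $a_r$ lies in the
corner $M_{d+1}$ of the summand $c_r$, where $d\ge n$.

Write
$$M_{d+1}=\C\oplus W\oplus W^*\oplus(W\otimes W^*),\qquad W=\C^d,$$
where the four parts are spanned by $e_{00}$, $e_{i0}$, $e_{0j}$ and $e_{ij}$
with $i,j\ge1$. Fix one of the parts for each $r$. We call a factor $W$ a row
slot and a factor $W^*$ a column slot. By (2.1), the moment is a multilinear
form invariant under one copy of $U(d)$ for each colour. The first fundamental
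theorem of invariant theory [Wey] says that it is a linear combination of
complete contractions. These are indexed by the bijections $\sigma$ which match
each column slot with a row slot of the same colour.

Given $\sigma$, number its matched pairs by $1,2,\dots$. Let $b_r$ be the
matrix unit whose row and column indices are the numbers of the slots at
position $r$, with $0$ for a missing slot. On $(b_1,\dots,b_n)$ the contraction
$\sigma$ equals $1$ and all the others vanish. So the coefficient of $\sigma$
is $\od(b_1\cdots b_n)$. In particular it does not depend on $d$.

Suppose that $\sigma$ matches the column slot at $r$ with the row slot at some
$r'\le r$, and let $i$ be the number of this pair. Then $i$ does not occur in
$b_{r+1},\dots,b_n$. Let $(\rho,\xi)$ be the GNS representation of $\od$ and put
$v=\rho(b_{r+1}\cdots b_n)\xi$. We have
$$\|\rho(b_r)v\|^2=\langle v,\rho(e_{ii})v\rangle,$$
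where $e_{ii}$ has face $f_r$ and colour $c_r$. If $i'\ge1$ is any other index
absent from $b_{r+1},\dots,b_n$, then (2.1) for the transposition of $i$ and
$i'$ gives $\langle v,\rho(e_{i'i'})v\rangle=\langle v,\rho(e_{ii})v\rangle$.
There are infinitely many such $i'$, and the projections $\rho(e_{i'i'})$ are
mutually orthogonal. The common value is therefore zero, and so is the
coefficient of $\sigma$.

In each remaining $\sigma$, every column slot is matched with a row slot to its
right. The matched pairs then link the positions into increasing chains of
constant colour, which are the blocks of a coloured partition $\pi$. The
contraction equals $\beta_\pi$ on the chosen colours and parts, and $\beta_\pi$
vanishes for all other choices. Summing over the choices gives (3.1).\eop

The coefficients $\alpha(\pi)$ can be read off with fewer indices.

\hd{Lemma 3.2.} {\it Let $\pi$ be a coloured partition. Give each block $V$
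with $|V|\ge2$ a label $k\ge1$, so that blocks with the same colour and label
have disjoint intervals $[\min V,\max V]$. For $r\in V$ define a matrix unit
$b_r$, with face $f_r$ and with the colour of $V$, as follows. If $|V|=1$, let
$b_r=e_{00}$. Otherwise let $b_r$ be $e_{0k}$, $e_{kk}$ or $e_{k0}$ according
as $r$ is the first, an inner or the last element of $V$. Then
$\od(b_1\cdots b_n)=\alpha(\pi)$.}

\pf We have $\beta_{\pi'}(b_1,\dots,b_n)=1$ if every block of $\pi'$ reads
$e_{00}$ or $e_{0k}e_{kk}\cdots e_{kk}e_{k0}$ in its own colour. Otherwise this
number is $0$. The positions with a given colour and label, in increasing
order, read as a concatenation of strings $e_{0k}e_{kk}\cdots e_{kk}e_{k0}$.
The first string contains only one letter with which a block can begin, so it
must be a block of $\pi'$. Removing it and continuing, we get $\pi'=\pi$. Now
apply (3.1).\eop

The last lemma is a familiar argument, cf.\ [E-L].

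\hd{Lemma 3.3.} {\it Let $\rho_f$, $f\in F$, be *-representations of finite
dimensional *-algebras $\B_f$ on one pre-Hilbert space, let $\xi$ be a unit
vector and let $n\in{\bf N}$. There are *-representations $\rho'_f$ on a finite
dimensional space containing $\xi$ which have the same mixed moments in $\xi$
up to length $n$.}

\pf Let $\K_n$ be spanned by $\xi$ and its images under words of length at most
$n$. The subspace $\K_n+\rho_f(\B_f)\K_n$ of $\K_{n+1}$ is invariant under
$\rho_f$. Let $\rho'_f$ equal $\rho_f$ on this subspace and $0$ on its
orthogonal complement in $\K_{n+1}$. Then $\rho_f'=\rho_f$ on $\K_n$.\eop

\sect{4. Main Theorems}

\hd{Theorem 4.0.} {\it For every universal product $\od$ and every $m\in{\bf N}$
there is a finite dimensional tensor model of order $m$ such that
$$
(\omega_\xi\otimes\widetilde\Phi^{(m)})\big(j(a_1\cdots a_n)\big)
=\od(a_1\cdots a_n)
$$
for all families and all words of length $n\le2m$.}

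\pf Apply $\od$ to the algebras $\bigoplus_{c:\,l(c)=l}M_{m+1}$, with the
$(0,0)$ entries as states. Take the GNS representation and use Lemma 3.3 to
replace it by a finite dimensional one, on $(\K_0,\xi_0)$, with the same moments
up to length $2m$. Let $E^{f,c}_{ij}$, $0\le i,j\le m$, be the images of the
matrix units of face $f$ and colour $c$.

Next we introduce the stack. Let $\mathcal S$ be the Hilbert space whose
orthonormal basis consists of the strings of length at most $m$ over $[m]$. Let
$R$ project onto the strings of length less than $m$. Put $L_kw=kw$ for such
strings and $L_kw=0$ for strings of length $m$. Then
$L_k^*L_{k'}=\delta_{k,k'}R$ and $L_kR=L_k$. Call a string {\it full} if it
contains each letter exactly once, and let
$$u=(m!)^{-1/2}\sum_{w\ {\rm full}}w.$$
Take one stack for each colour, with operators $L_{c,k}$ and $R_c$, and put
$$\K=\K_0\otimes\mathcal S^{\otimes C},\qquad\xi=\xi_0\otimes u^{\otimes C}.$$
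For $s=(c,k)\in S_f$ define
$$
V_{f,s}=E^{f,c}_{00}\otimes L_{c,k}\otimes t_s
+E^{f,c}_{k0}\otimes R_c\otimes t_s^\perp .
$$
Matrix units of one face and different colours have product zero. Together with
the relations above, this gives
$V_{f,s}^*V_{f,s'}=\delta_{s,s'}\,E^{f,c}_{00}\otimes R_c\otimes1$. So we have a
tensor model. Omitting $f$ and $c$, we find
\begin{equation}
\begin{aligned}
V_{f,s}\,i_s(a)V_{f,s}^*={}&E_{00}\otimes L_kL_k^*\otimes i_s(tat)
+E_{k0}\otimes L_k^*\otimes i_s(t^\perp at)\\
&+E_{kk}\otimes R\otimes i_s(t^\perp at^\perp)
+E_{0k}\otimes L_k\otimes i_s(tat^\perp).
\end{aligned}\tag{4.1}
\end{equation}

Realize $\widetilde\Phi^{(m)}$ as the vector state of
$\Omega=\bigotimes_c\Omega_c^{\otimes m}$. Fix a tuple $w$ of full strings, one
for each colour. Expand $j(a_1\cdots a_n)$ by (4.1), and apply the factors from
right to left to $\xi_0\otimes w\otimes\Omega$. Call a site of colour $c$
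{\it vacant} if it carries a multiple of $\Omega_c$, and {\it occupied} if it
carries a vector orthogonal to $\Omega_c$. At the start, each stack lists every
vacant site of its colour exactly once and contains nothing else. The four terms
in (4.1) give zero unless they act, respectively, as follows:
\begin{enumerate}
\item[(a)] $k$ is the first letter of the stack, and the vector at site $(c,k)$
is multiplied by $\phi_c(a)$;
\item[(b)] $k$ is the first letter of the stack, it is removed, and $(c,k)$
becomes occupied;
\item[(c)] $(c,k)$ is occupied and stays so, and the stack is unchanged;
\item[(d)] $(c,k)$ is occupied and becomes vacant, and $k$ is put in front of
the stack.
\end{enumerate}
Each move preserves the stated property of the stacks. A sequence of moves
contributes to the moment only if all sites are vacant at the end.

Such a sequence defines a coloured partition $\pi$. Each move (a) gives a
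singleton. The moves (b), (c), \dots, (c), (d) belonging to one period of
occupation of a site give one block. Conversely, $\pi$ and $w$ determine all the
moves, and these can be carried out provided that the stack is nonempty whenever
(a) or (b) is required. If it were empty at position $r$, then $m$ blocks would
have elements on both sides of $r$, and so $n\ge2m+1$. Hence for $n\le2m$ and
fixed $w$, the sequences correspond bijectively to the coloured partitions.

Take the term belonging to $(w,\pi)$ and its inner product with
$\xi\otimes\Omega$. The sites contribute $\beta_\pi(a_1,\dots,a_n)$. Different
periods of occupation of one site are disjoint, so by Lemma 3.2 the space $\K_0$
contributes $\alpha(\pi)$. At the end all the stacks are full, so they
contribute $(m!)^{-|C|/2}$. There are $(m!)^{|C|}$ tuples $w$, and each has the
coefficient $(m!)^{-|C|/2}$ in $u^{\otimes C}$. The moment therefore equals
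$\sum_\pi\alpha(\pi)\beta_\pi(a_1,\dots,a_n)$, which is $\od(a_1\cdots a_n)$ by
Lemma 3.1.\eop

If we ask only for convergence, the separators can be dispensed with.

\hd{Theorem 4.1.} {\it For every universal product $\od$ there are finite
dimensional sampling models of orders $m=1,2,\dots$ whose products $\od^{(m)}$
satisfy
$$\od^{(m)}(a_1\cdots a_n)=\od(a_1\cdots a_n)+O(1/m)$$
for every family and every word.}

\pf Apply $\od$ to the commutative algebras $\bigoplus_{c:\,l(c)=l}\C^m$, where
the state of colour $c$ is the uniform distribution on the summand $c$. The
minimal projections are indexed by sites. Let $p_{f,s}$, $s\in S_f$, be their
images in the GNS representation, with cyclic vector $\xi$. For fixed $f$ they
are mutually orthogonal, so they form a sampling model. We call it the
{\it canonical} model of order $m$.

Let ${\bf s}=(s_1,\dots,s_n)$ with $s_r\in S_{f_r}$. Denote by $\ker{\bf s}$ the
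coloured partition which groups together positions with equal sites. Write
${\bf s}\sim\pi$ if ${\bf s}$ is constant on each block of $\pi$ and has the
colour of that block. By (3.1),
$$
\langle\xi,p_{f_1,s_1}\cdots p_{f_n,s_n}\xi\rangle
=\sum_{\pi:\,{\bf s}\sim\pi}\lambda(\pi)\,m^{-|\pi|}.
$$
Consequently, for an arbitrary family,
$$
\od^{(m)}(a_1\cdots a_n)=\sum_\pi\lambda(\pi)\,m^{-|\pi|}
\sum_{{\bf s}\sim\pi}\phi_{\ker{\bf s}}(a_1,\dots,a_n).
$$
The inner sum has $m^{|\pi|}$ terms. All but a proportion of at most $n^2/m$ of
them have $\ker{\bf s}=\pi$. A second use of (3.1) gives the estimate. Finally,
Lemma 3.3 makes the $m$-th model finite dimensional without changing its
moments of length at most $m$.\eop

\hd{Corollary 4.2.} {\it For a rule which assigns to every family a functional
on $\A$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] it is a universal product;
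\item[(ii)] for every $m$ it agrees on words of length at most $2m$ with a
finite dimensional tensor model of order $m$;
\item[(iii)] it is a pointwise limit of finite dimensional sampling models.
\end{enumerate}}

\pf Positivity and (2.1) pass to pointwise limits. Now use Proposition 2.2 and
Theorems 4.0 and 4.1.\eop

\hd{Remark 1.} The canonical models use $\od$ only on uniform distributions.
Thus every notion of independence is determined by what it does to finite
classical probability spaces.

\hd{Remark 2.} Exact agreement does require separators. Consider a sampling
model for two algebras in the basic case, with projections $p_i$ and $p'_k$. If
$\phi_1(a)=\phi_2(b)=0$, then the moments of $ababa$ and $ab^2a$ are
$$
\phi_1(a^3)\phi_2(b^2)\sum_{i,k}\|p_ip'_kp_i\xi\|^2\quad\text{and}\quad
\phi_1(a^2)\phi_2(b^2)\sum_{i,k}\langle\xi,p_ip'_kp_i\xi\rangle.
$$
For the free product the first sum would have to be $0$ and the second $1$,
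which is impossible.

\sect{5. The Invariance Principle}

In this section $F=I$, while the colours are arbitrary. Let
$\mu=(\mu_c)_{c\in C}$ be compactly supported probability measures on ${\bf R}$.
Let $\A_l$ consist of the polynomials without constant term in a hermitian
variable $x_l$, and let $\phi_c$ be integration against $\mu_c$. In a sampling
model, $\sum_lx_l$ has the moments $\E\langle\xi,X^n\xi\rangle$, where
\begin{equation}
X=\sum_s x_sp_s .\tag{5.1}
\end{equation}
Here, for $s=(c,k)$, we write $p_s=p_{l(c),s}$, and the $x_s$ are classically
independent with laws $\mu_c$. The norm of $X$ is bounded independently of the
model. By Theorem 4.1, $\sum_lx_l$ has under $\od$ a compactly supported law
$\od(\mu)$, which is the weak limit of its laws in the models.

Let $G_\nu(z)=\int(z-x)^{-1}d\nu(x)$. For $\eta>0$ put
$$
d_\eta(\nu,\nu')=\Big|\int x\,d(\nu-\nu')\Big|
+\sup_g\Big|\int x^2g(x)\,d(\nu-\nu')\Big|,
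$$
where $g$ runs over complex functions with $|g|\le\eta^{-1}$ and Lipschitz
constant at most $\eta^{-2}$. This distance compares the means and the measures
$x^2d\nu$, which are the parameters of the classical limit theorems with finite
variance.

Estimates of Lindeberg type are known for particular products, see for instance
[Kar, J-L]. The next one holds for all products, and its constant depends
neither on the product nor on the number of variables.

\hd{Theorem 5.0.} {\it Let $\od$ be a universal product. Suppose that all the
$\mu_c$ and $\nu_c$ have first absolute moments at most $M$. Then for
$\eta={\rm Im}\,z>0$,}
$$
|G_{\od(\mu)}(z)-G_{\od(\nu)}(z)|\le\frac{(1+M/\eta)^2}{\eta^2}
\sum_{c\in C}d_\eta(\mu_c,\nu_c).
$$

\pf By Theorem 4.1 we may work in a finite dimensional sampling model. Let $\E$
refer to the laws $(1-\theta)\mu_c+\theta\nu_c$, where $0\le\theta\le1$. Put
$Q=(z-X)^{-1}$, and let $Q_{s,y}$ be the same resolvent with $x_s$ replaced by
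$y$. Then
\begin{equation}
\frac{d}{d\theta}\E\langle\xi,Q\xi\rangle=\sum_{s=(c,k)}
\E\int\langle\xi,Q_{s,y}\xi\rangle\,d(\nu_c-\mu_c)(y).\tag{5.2}
\end{equation}
Put $u_s=p_sQ_{s,0}^*\xi$ and $v_s=p_sQ_{s,0}\xi$. The resolvent identity, used
twice, gives
$$
\langle\xi,Q_{s,y}\xi\rangle=\langle\xi,Q_{s,0}\xi\rangle
+y\langle u_s,v_s\rangle+y^2\langle u_s,Q_{s,y}v_s\rangle.
$$
We have $\|Q_{s,y}\|\le\eta^{-1}$ and
$\|Q_{s,y}-Q_{s,y'}\|\le\eta^{-2}|y-y'|$. So the integral in (5.2) has modulus
at most $\|u_s\|\,\|v_s\|\,d_\eta(\mu_c,\nu_c)$.

It remains to sum over the sites of one colour without losing a factor $m$.
From $Q_{s,0}=Q-x_sQ_{s,0}p_sQ$ we get
$$\|v_s\|\le(1+|x_s|/\eta)\,\|p_sQ\xi\|.$$
The vector $v_s$ is independent of $x_s$. Hence, by Jensen's inequality,
$$
\E\|p_sQ\xi\|^2\ge\E\|v_s\|^2\;\E(1+|x_s|/\eta)^{-2}
\ge(1+M/\eta)^{-2}\,\E\|v_s\|^2.
$$
The projections of one colour are mutually orthogonal and
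$\|Q\xi\|\le\eta^{-1}$. Therefore
$$\sum_{k=1}^m\E\|v_{(c,k)}\|^2\le\eta^{-2}(1+M/\eta)^2.$$
The same bound holds for the $u_s$, with $\bar z$ in place of $z$. Apply the
Cauchy--Schwarz inequality in (5.2) and integrate over $\theta$.\eop

\hd{Corollary 5.1.} {\it The convolution $\od(\mu)$ extends to measures with
finite variance, and Theorem 5.0 remains valid. If $\mu_c$ and $\nu_c$ are
centered and have the same variance $\sigma_c^2\le1$, then}
$$
|G_{\od(\mu)}(z)-G_{\od(\nu)}(z)|\le\frac{(1+1/\eta)^2}{\eta^4}
\sum_{c\in C}\int x^2\min(|x|,2\eta)\,d(\mu_c+\nu_c).
$$

\pf Truncate the variables at $\pm T$. This does not increase absolute moments,
and the truncated laws converge in every $d_\eta$ as $T\to\infty$. By Theorem
5.0 the Cauchy transforms of their convolutions converge. By (5.1), these
convolutions have second moments at most
$(\sum_c(\int x^2d\mu_c)^{1/2})^2$. So they converge weakly to a probability
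measure, and the inequality passes to the limit. If the first two moments
agree, we may replace $g$ by $g-g(0)$ in $d_\eta$, and
$|g(x)-g(0)|\le\eta^{-2}\min(|x|,2\eta)$.\eop

Thus, under the classical Lindeberg condition, the law of a normalized sum
depends asymptotically only on the variances of the summands. This is so
whichever universal product is used in each row of the array.

Now let $C=F=I$ have $N\ge2$ elements, and suppose that $\od$ {\it preserves
marginals}, that is, it restricts to $\phi_l$ on $\A_l$. Define a universal
product $\od_k$ of $N^k$ states as follows. Let $\od_1=\od$. To obtain
$\od_{k+1}$, apply $\od$ within consecutive groups of $N$ states and then apply
$\od_k$ to the results.

\hd{Corollary 5.2.} {\it There is a probability measure $\gamma$, depending only
on $\od$, with the following property. Let $\mu$ have mean $0$ and variance $1$,
and let $\mu^{[k]}$ be the law under $\od_k$ of
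$N^{-k/2}(x_1+\dots+x_{N^k})$, where each $x_i$ has law $\mu$. Then
$\mu^{[k]}\to\gamma$ weakly. If $\mu$ has a finite third absolute moment, then
$G_{\mu^{[k]}}(z)-G_\gamma(z)=O(N^{-k/2})$ for each $z$ with ${\rm Im}\,z>0$.}

\pf First let $\mu$ be the symmetric Bernoulli law, and put $\nu=\mu^{[1]}$. By
(3.1), $\od(x_ix_j)=0$ for $i\ne j$, so $\nu$ has mean $0$ and variance $1$. By
(2.1), $\mu^{[k+1]}=\nu^{[k]}$. Corollary 5.1 for $\od_k$ gives
$$G_{\mu^{[k+1]}}(z)-G_{\mu^{[k]}}(z)=O(N^{-k/2}).$$
All the $\mu^{[k]}$ have second moment $1$, so they converge at this rate to a
probability measure $\gamma$. For general $\mu$, compare with the Bernoulli law
by Corollary 5.1. The error is at most a constant times
$N^{-k/2}+\int x^2\min(N^{-k/2}|x|,2\eta)\,d\mu$, which gives both
assertions.\eop

\sect{6. Tracial Products}

In this section $C=F=I$ has $N\ge2$ elements. We call a universal product
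{\it tracial} if it preserves marginals and if the product of traces is always
a trace.

For a tracial product, the projections $p_{l,k}$ of the canonical model
generate a von Neumann algebra $\M$ on which $\tau=\omega_\xi$ is a faithful
trace. Since marginals are preserved, $\tau(\sum_kp_{l,k})=1$, and so
$\sum_kp_{l,k}=1$. Any sampling model with these properties will be called a
{\it tracial model}. By the proof of Theorem 4.1, a tracial product is a
pointwise limit of tracial models, which now need not be finite dimensional.

In a tracial model the formula for $j_l$ holds on all of $\A_l^+$. The maps
$$E_l(y)=\sum_kp_{l,k}\,y\,p_{l,k}$$
are orthogonal projections of $L^2(\M,\tau)$. For $l\ne l'$ and centered
$a,a'\in\A_l^+$, $b,b'\in\A_{l'}^+$, the product given by the model satisfies
\begin{equation}
\od(aba'b')=q_{ll'}\,\phi_l(aa')\,\phi_{l'}(bb'),\tag{6.1}
\end{equation}
where
$$
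q_{ll'}=\sum_{k,k'}\tau(p_{l,k}p_{l',k'}p_{l,k}p_{l',k'})
=\sum_k\|E_{l'}(p_{l,k})\|_2^2\in[0,1].
$$
Also $\od(ab)=\phi_l(a)\phi_{l'}(b)$ for arbitrary $a\in\A_l^+$,
$b\in\A_{l'}^+$. Passing to the limit, we see that both identities hold for
every tracial product, with certain numbers $q_{ll'}=q_{l'l}\in[0,1]$.

Let $\Gamma$ be a simple graph on $I$. A sequence $l_1,\dots,l_n$ is
{\it reduced} if between any two equal entries $l$ there is an entry which is
different from $l$ and not adjacent to $l$. The {\it graph product} over
$\Gamma$ is the unique state with the following two properties [Mlo, S-W].
Adjacent algebras commute inside all moments, and $a_1\cdots a_n$ has
expectation zero whenever the $a_r\in\A_{l_r}^+$ are centered and
$l_1,\dots,l_n$ is reduced. The graph without edges gives the free product and
the complete graph gives the tensor product.

\hd{Lemma 6.0.} {\it Consider a tracial model in which $p_{l,k}$ and $p_{l',k'}$
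commute whenever $l,l'$ are adjacent. Suppose that $q_{ll'}\le q$ for all
distinct nonadjacent $l,l'$. If $l_1,\dots,l_n$ is reduced and the
$a_r\in\A^+_{l_r}$ are centered, then
$$|\od(a_1\cdots a_n)|\le K\sqrt q,$$
where $K$ depends on the elements $a_r$ and the states, but not on the model.}

\pf The moment equals
$$
\sum_{k_1,\dots,k_n}\tau(p_{l_1,k_1}\cdots p_{l_n,k_n})\,
\phi_{\ker{\bf s}}(a_1,\dots,a_n),\qquad s_r=(l_r,k_r).
$$
Partitions with a singleton contribute zero. Let $T(\pi)$ be the sum of
$\tau(p_{l_1,k_1}\cdots p_{l_n,k_n})$ over all ${\bf s}\sim\pi$. By M\"obius
inversion, the sum over $\ker{\bf s}=\pi$ is a fixed linear combination of the
$T(\pi')$ with $\pi'$ coarser than or equal to $\pi$. It therefore suffices to
prove that $|T(\pi)|\le\sqrt q$ when $\pi$ has no singletons.

Let $r^-$ be the cyclic predecessor of $r$ in its block, so that $r^-\ne r$.
Take independent variables $z_{r,k}$, uniformly distributed on the unit circle,
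and define unitaries
$$Z_r=\sum_kz_{r,k}\,p_{l_r,k},\qquad U_r=Z_{r^-}^*Z_r.$$
Averaging over the $z_{r,k}$ imposes $k_r=k_{r^-}$ for all $r$. Hence
$T(\pi)=\E\,\tau(U_1\cdots U_n)$.

Among all pairs $r<r'$ lying in a common block, choose one with $r'-r$ minimal.
Put $l=l_r$ and $W=U_{r+1}\cdots U_{r'-1}$. The unitary $Z_r$ occurs in
$U_1\cdots U_n$ only through the factor $Z_rWZ_r^*$, whose average over $Z_r$ is
$E_l(W)$. The other factors are unitary, so
$$
|T(\pi)|^2\le\E\|E_l(W)\|_2^2=\sum_k\E\,\tau(p_{l,k}Wp_{l,k}W^*).
$$
By minimality, the positions strictly between $r$ and $r'$ lie in different
blocks. The corresponding $U_i$ are therefore independent, and each is
distributed as $Z_i$. So the last sum equals
$$
\sum_k\big\langle p_{l,k},\,E_{l_{r+1}}\cdots E_{l_{r'-1}}(p_{l,k})
\big\rangle_{L^2(\M,\tau)}.
$$
If $l_i$ is equal or adjacent to $l$, then $E_{l_i}$ fixes $p_{l,k}$. We can thus
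delete such factors from both ends of the product. Since the sequence is
reduced, at least one factor is left. Let $E_{l'}$ and $E_{l''}$ be the first and
the last of those left. All factors are orthogonal projections, so the sum is
at most
$$
\sum_k\|E_{l'}(p_{l,k})\|_2\,\|E_{l''}(p_{l,k})\|_2
\le\sqrt{q_{ll'}\,q_{ll''}}\le q.
$$
This proves the lemma.\eop

\hd{Theorem 6.1.} {\it Let $\od$ be a tracial product with $q_{ll'}\in\{0,1\}$
for all $l\ne l'$. Then $\od$ is the graph product over the graph whose edges
are the pairs with $q_{ll'}=1$. In particular, a tracial product is the free
product if and only if all $q_{ll'}=0$, and it is the tensor product if and
only if all $q_{ll'}=1$.}

\pf Let $q_{ll'}=1$. In a canonical model, put $a=p_{l,k}-1/m$ and
$b=p_{l',k'}-1/m$. The trace $\tau$ is itself a value of $\od$, so (6.1) gives
$$\|ab-ba\|_2^2=2\tau(a^2b^2)-2\tau(abab)=0.$$
Hence $p_{l,k}$ and $p_{l',k'}$ commute, and so do the ranges of $j_l$ and
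$j_{l'}$. In the limit, $\A_l$ and $\A_{l'}$ commute inside all moments.

If $q_{ll'}=0$, then by (6.1) the corresponding numbers of the canonical models
tend to $0$. By Lemma 6.0, $\od$ vanishes on reduced centered words. So $\od$
is the graph product. Conversely, the free and tensor products satisfy (6.1)
with $q_{ll'}=0$ and $q_{ll'}=1$, respectively.\eop

Traciality cannot be dropped. The $m$-free products of [Len1], with
$\psi_l=\phi_l$, agree with the free product up to length $2m$ and still differ
from it.

Lemma 6.0 also gives an exact criterion for the random matrices of Example 2.
Asymptotic freeness was known for Fourier matrices and, more generally, for
unitaries with uniformly small entries, see [T-C-S-V, A-F].

\hd{Corollary 6.2.} {\it Let $U_m$ be unitary $m\times m$ matrices. Let $X_m$
and $Y_m$ be independent diagonal matrices, each with i.i.d.\ entries of a fixed
compactly supported nondegenerate law on ${\bf R}$. Then $X_m$ and
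$U_mY_mU_m^*$ are asymptotically free with respect to the expected normalized
trace if and only if $m^{-1}\sum_{i,k}|(U_m)_{ik}|^4\to0$.}

\pf This quantity is $q_{12}$ for the tracial model of Example 2. Use Lemma 6.0
in one direction and (6.1) in the other.\eop

We end by showing that the tensor and free convolutions are extreme among all
tracial ones. The comparison of the two outer terms below is due to Arizmendi
and Johnston [A-J]. Hein\"avaara [Hei] extended it to functions whose fourth
derivative has constant sign. For matrix models, the first inequality also
follows from the fourth order trace inequality of Kumar and Meka [K-M]. The new
point is the second inequality.

\hd{Theorem 6.3.} {\it Let $\od$ be a tracial product, and let
$\mu_1,\dots,\mu_N$ have compact supports in $(0,\infty)$. Then}
$$
\int\log x\;d(\mu_1*\dots*\mu_N)\le\int\log x\;d\,\od(\mu)
\le\int\log x\;d(\mu_1\boxplus\dots\boxplus\mu_N).
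$$

\pf It suffices to work in a tracial model. There the middle term is
$\E\,\tau\log(X_1+\dots+X_N)$, where $X_l=\sum_kx_{l,k}p_{l,k}$. Fix $l$, write
$X=X_l$, and let $B\in\M$ be positive and invertible.

For $y>0$ we have $\min(X,y)\le y$. So, except at finitely many $y$,
$$
\frac{d}{dy}\tau\log(B+\min(X,y))
=\tau\big(1_{\{X>y\}}(B+\min(X,y))^{-1}\big)
\ge\tau\big(1_{\{X>y\}}(B+y)^{-1}\big).
$$
Since $\E\,1_{\{X>y\}}$ is the scalar $\mu_l((y,\infty))$, integration gives
$$\E\,\tau\log(B+X)\ge\int\tau\log(B+x)\,d\mu_l(x).$$
Apply this to $l=1,\dots,N$ in turn, conditioning on the other summands. This
proves the first inequality.

For the second, fix $s>0$ and define $y>0$ by
$(s+y)^{-1}=\int(s+x)^{-1}d\mu_l(x)$. Regard
$$H=\tau\log(B+X)-\tau\log(s+X)$$
as a function of the independent variables $d_k=(s+x_{l,k})^{-1}\in(0,1/s)$.
With $p=p_{l,k}$ and $Q=(B+X)^{-1}$ we have
$$
\frac{\partial H}{\partial d_k}=\frac{\tau(p)}{d_k}-\frac{\tau(pQ)}{d_k^2},
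\qquad
\frac{\partial^2H}{\partial d_k^2}
=-\frac1{d_k^2}\,\tau\Big(\big(p-d_k^{-1}pQp\big)^2\Big)\le0.
$$
Jensen's inequality in each variable separately gives
$$
\E\,\tau\log(B+X)\le\tau\log(B+y)+\int\log(s+x)\,d\mu_l(x)-\log(s+y).
$$
Applying this to each $l$ in turn, with parameters $s_l$ and $y_l$, we obtain
\begin{equation}
\E\,\tau\log\sum_lX_l\le\log\sum_ly_l
+\sum_l\Big(\int\log(s_l+x)\,d\mu_l(x)-\log(s_l+y_l)\Big).\tag{6.2}
\end{equation}

It remains to choose the $s_l$. Let $a_1,\dots,a_N$ be free, with laws $\mu_l$,
in a tracial $W^*$-probability space with trace $\tau'$. Put $a=\sum_la_l$ and
$\Theta(u)=1/\tau'((u+a)^{-1})$ for $u\ge0$. The subordination theorem [Bia]
states that the conditional expectation of $(u+a)^{-1}$ onto $W^*(a_l)$ equals
$(s_l(u)+a_l)^{-1}$ for a scalar $s_l(u)$. This holds for nonreal $u$, and by
analytic continuation for $u\ge0$. Since $a-a_l$ is positive and invertible,
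$u<s_l(u)\le u+\|a\|$.

Taking traces, we find that the number $y_l(u)$ attached to $s_l(u)$ satisfies
$s_l+y_l=\Theta$. Moreover,
$$\tau'\big(a_l(u+a)^{-1}\big)=1-s_l/\Theta=y_l/\Theta.$$
Summing over $l$ gives $\sum_ly_l=\Theta-u$, that is,
$\sum_ls_l=(N-1)\Theta+u$. Put
$$\Psi(u)=\sum_l\int\log(s_l(u)+x)\,d\mu_l(x)-(N-1)\log\Theta(u).$$
For $s_l=s_l(0)$ the right side of (6.2) equals $\Psi(0)$. Finally,
$$
\Psi'(u)=\frac{\sum_ls_l'(u)-(N-1)\Theta'(u)}{\Theta(u)}=\frac1{\Theta(u)}
=\frac{d}{du}\tau'\log(u+a).
$$
Both $\Psi(u)$ and $\tau'\log(u+a)$ equal $\log u+o(1)$ as $u\to\infty$. Hence
$\Psi(0)=\tau'\log a$, which is the right side of the theorem.\eop

We do not know whether the second inequality remains true when the logarithm is
replaced by an arbitrary function with nonpositive fourth derivative.

\sect{References}
\begingroup\small\parindent0pt\parskip3pt

[A-F] {\sc G.W.~Anderson, B.~Farrell}, {\it Asymptotically liberating sequences
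of random unitary matrices}, Adv. Math. {\bf 255} (2014), 381--413.

[A-J] {\sc O.~Arizmendi, S.G.G.~Johnston}, {\it Free probability via entropic
optimal transport}, preprint, 2023.

[BG-S] {\sc A.~Ben Ghorbal, M.~Sch\"urmann}, {\it Non-commutative notions of
stochastic independence}, Math. Proc. Cambridge Philos. Soc. {\bf 133} (2002),
531--561.

[Bia] {\sc Ph.~Biane}, {\it Processes with free increments}, Math. Z. {\bf 227}
(1998), 143--174.

[B-L-S] {\sc M.~Bo\.zejko, M.~Leinert, R.~Speicher}, {\it Convolution and limit
theorems for conditionally free random variables}, Pacific J. Math. {\bf 175}
(1996), 357--388.

[E-L] {\sc R.~Exel, T.A.~Loring}, {\it Finite-dimensional representations of
free product $C^*$-algebras}, Internat. J. Math. {\bf 3} (1992), 469--476.

[Fra] {\sc U.~Franz}, {\it Unification of Boolean, monotone, anti-monotone, and
tensor independence and L\'evy processes}, Math. Z. {\bf 243} (2003), 779--816.

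[G-H-U] {\sc M.~Gerhold, T.~Hasebe, M.~Ulrich}, {\it Towards a classification of
multi-faced independence: a representation-theoretic approach}, J. Funct. Anal.
{\bf 285} (2023), 109907.

[G-J] {\sc N.~Gilliers, D.~Jekel}, {\it Bigraph independence: a mixture of the
five natural independences}, arXiv:2601.15215.

[G-M] {\sc M.~Gu\c{t}\u{a}, H.~Maassen}, {\it Generalised Brownian motion and
second quantisation}, J. Funct. Anal. {\bf 191} (2002), 241--275.

[Has] {\sc T.~Hasebe}, {\it A three-state independence in non-commutative
probability}, arXiv:1009.1505.

[Hei] {\sc O.~Hein\"avaara}, {\it Convolution comparison measures},
arXiv:2602.10373.

[J-L] {\sc D.~Jekel, W.~Liu}, {\it An operad of non-commutative independences
defined by trees}, Dissertationes Math. {\bf 553} (2020).

[Kar] {\sc V.~Kargin}, {\it A proof of a non-commutative central limit theorem
by the Lindeberg method}, Electron. Commun. Probab. {\bf 12} (2007), 36--50.

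[Kin] {\sc J.F.C.~Kingman}, {\it The representation of partition structures},
J. London Math. Soc. {\bf 18} (1978), 374--380.

[K-M] {\sc R.~Kumar, R.~Meka}, {\it A non-commutative binomial theorem,
extensions, and applications}, arXiv:2611.33774.

[Len1] {\sc R.~Lenczewski}, {\it Unification of independence in quantum
probability}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. {\bf 1} (1998),
383--405; arXiv:math/0103031.

[Len2] {\sc R.~Lenczewski}, {\it Reduction of free independence to tensor
independence}, arXiv:math/0210358.

[M-S] {\sc S.~Manzel, M.~Sch\"urmann}, {\it Non-commutative stochastic
independence and cumulants}, arXiv:1601.06779.

[Mlo] {\sc W.~M{\l}otkowski}, {\it $\Lambda$-free probability}, Infin. Dimens.
Anal. Quantum Probab. Relat. Top. {\bf 7} (2004), 27--41.

[Mur1] {\sc N.~Muraki}, {\it The five independences as natural products}, Infin.
Dimens. Anal. Quantum Probab. Relat. Top. {\bf 6} (2003), 337--371.

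[Mur2] {\sc N.~Muraki}, {\it A simple proof of the classification theorem for
positive natural products}, Probab. Math. Statist. {\bf 33} (2013), 315--326.

[Spe] {\sc R.~Speicher}, {\it On universal products}, Fields Inst. Commun.
{\bf 12} (1997), 257--266.

[S-W] {\sc R.~Speicher, J.~Wysocza\'nski}, {\it Mixtures of classical and free
independence}, Arch. Math. {\bf 107} (2016), 445--453.

[T-C-S-V] {\sc A.M.~Tulino, G.~Caire, S.~Shamai, S.~Verd\'u}, {\it Capacity of
channels with frequency-selective and time-selective fading}, IEEE Trans.
Inform. Theory {\bf 56} (2010), 1187--1215.

[Voi] {\sc D.~Voiculescu}, {\it Free probability for pairs of faces I}, Comm.
Math. Phys. {\bf 332} (2014), 955--980.

[Wey] {\sc H.~Weyl}, {\it The Classical Groups}, Princeton University Press,
1939.

\endgroup
\end{document}
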